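# A short proof of the dimension formulas for continued fractions containing long arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima, Takahasi and Wang computed the Hausdorff dimension of two families of sets of continued fractions whose digits increase strictly and contain prescribed long arithmetic progressions. We give one short, self-contained proof of both theorems. In each case the dimension is half the lower density of the positions at which a digit can be chosen freely. The proof also removes a hypothesis from each theorem.

## 1. Introduction

Write an irrational $x\in(0,1)$ as $x=[a_1,a_2,\dots]=1/(a_1+1/(a_2+\cdots))$, with digits $a_n\in\mathbb N=\{1,2,\dots\}$. Let $J$ be the set of $x$ with $a_1<a_2<\cdots$. We write $\dim$ for Hausdorff dimension and AP for arithmetic progression, and we put $1/\infty=0$. For sequences $\nu=(\nu_n)$ and $\sigma=(\sigma_n)$ of positive integers, let

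$$
\begin{aligned}
F(\nu)&=\{x\in J:\ a_n,\dots,a_{n+\nu_n-1}\text{ is an AP for infinitely many }n\},\\
G(\sigma)&=\{x\in J:\ a_{\sigma_n},\dots,a_{\sigma_n+n-1}\text{ is an AP for all large }n\}.
\end{aligned}
$$

**Theorem.**

**(a)** *Let $\alpha=\liminf \nu_n/n\in[0,\infty]$. Then*
$$\dim F(\nu)=\frac1{2(1+\alpha)}.$$

**(b)** *Suppose that $\sigma_{n+1}-\sigma_n\ge n$ for all $n$, and let $\beta=\liminf 2\sigma_n/n^2\in[1,\infty]$. Then*
$$\dim G(\sigma)=\frac12\Big(1-\frac1\beta\Big).$$

### Previous results

Good [3] proved that the set of $x$ with $a_n\to\infty$ has dimension $1/2$. Ramharter [7] proved that $\dim J=1/2$, and Jordan and Rams [4] generalized this to infinite iterated function systems. Tong and Wang [8] showed that the points of $J$ whose digits contain APs of every length and every common difference still form a set of dimension $1/2$.

The two formulas above are due to Nakajima, Takahasi and Wang [5, Theorems 1.1 and 1.2]. They prove (a) for increasing $\nu$. They prove (b) when $(\sigma_{n+1}-\sigma_n)/n$ has a limit $\beta\in[1,\infty]$. In that case $2\sigma_n/n^2\to\beta$ by the Stolz–Cesàro theorem, so the Theorem contains both of their results in full.

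Theirs is the only earlier proof that we know. Its upper bounds use a separate covering for each family, with iterated sums over common differences and increasing tuples of digits. Its lower bounds use a block-by-block computation of local dimensions for each family. Ramharter's theorem is used for the cases $\alpha=0$ and $\beta=\infty$.

### What is new

We prove one upper bound and one lower bound, neither of which involves a decomposition into blocks. For $S\subset\mathbb N$ let
$$\underline d(S)=\liminf_{N\to\infty}\frac{\#(S\cap[1,N])}{N}.$$
Call a position $i$ a *break* of a finite or infinite digit sequence if $i\le2$ or $a_i\ne 2a_{i-1}-a_{i-2}$. Let $B(x)$ be the set of breaks of the digit sequence of $x$.

**Proposition A.** *For every $\delta\ge0$, the set $\{x\in J:\underline d(B(x))\le\delta\}$ has dimension at most $\delta/2$.*

**Proposition B.** *For every $S\subset\mathbb N$, the set*
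$$K(S)=\{x\in J:\ a_n=a_{n-1}+1\text{ for all }n\ge2\text{ with }n\notin S\}$$
*has dimension at least $\underline d(S)/2$.*

The Theorem, with all its endpoint cases, follows by computing densities. In Proposition A, we stop each expansion at a suitable time, and the covering sum is then bounded by a series of the form $\sum Z^N/(N!)^\varepsilon$. In Proposition B, we choose the *increments* of the digits independently. Monotonicity is then automatic, and the only asymptotic estimate needed is $\log n!\sim n\log n$.

The stopping times are the record times familiar from Pliss's lemma [6]. Absorbing an exponential factor into a small power of $N!$ is a standard device; see, for example, [2]. As in [5], the lower bound uses polynomially growing digits and progressions of difference $1$.

We write $|U|$ for the diameter of $U$. The only result from dimension theory that we quote is the *mass distribution principle* [1, Chapter 4]: if a Borel probability measure $\mu$ on a compact set $C\subset\mathbb R$ satisfies $\mu(U)\le|U|^s$ for all sufficiently short intervals $U$, then $\dim C\ge s$.

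## 2. The distance between two continued fractions

The following estimates are standard. We include the proof.

**Lemma.** *Let $x=[a_1,a_2,\dots]$ and $y=[b_1,b_2,\dots]$ satisfy $a_i=b_i$ for all $i<n$.*

(i) *If $a_n=b_n$, then $|x-y|\le(a_1\cdots a_n)^{-2}$.*

(ii) *If $a_n\ne b_n$ and $x,y\in J$, then $|x-y|\ge 8^{-n}\prod_{i=1}^n(a_ib_i)^{-1}$.*

*Proof.* Put $x_i=[a_i,a_{i+1},\dots]$. Then $1/x_i=a_i+x_{i+1}$ and $1/(2a_i)<x_i<1/a_i$. Define $y_i$ likewise. Applying $|x_i-y_i|=x_iy_i\,|1/x_i-1/y_i|$ for $i=1,\dots,n$ gives
$$|x-y|=\big|a_n-b_n+x_{n+1}-y_{n+1}\big|\,\prod_{i=1}^n x_iy_i .$$
In case (i) the first factor is less than $1$. In case (ii) we have $a_{n+1},b_{n+1}\ge2$, so $x_{n+1},y_{n+1}\in(0,1/2)$ and the first factor exceeds $1/2$. ∎

## 3. Proof of Proposition A

Fix $\varepsilon>0$ and put $\theta=\delta+\varepsilon$. For a strictly increasing word $w=(a_1,\dots,a_N)$, let $P(w)$ be the product of all its digits, and let $Q(w)$ be the product of the digits at its breaks. Note that $P(w)\ge N!$. Call $w$ *good* if $Q(w)\le P(w)^\theta$.

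**Step 1. Every $x\in J$ with $\underline d(B(x))\le\delta$ has infinitely many good prefixes.**

Write $B=B(x)$. Since $\underline d(B)<\theta$, the sequence $D(N)=\theta N-\#(B\cap[1,N])$, $N\ge0$, is unbounded above. Hence there are infinitely many $N$ such that $D(N)\ge D(j)$ for all $0\le j<N$. For such $N$,
$$\#(B\cap(j,N])\le\theta(N-j)\qquad(0\le j<N).$$
Put $a_0=1$ and $\rho_j=a_{j+1}/a_j\ge1$, so that $a_i=\rho_0\cdots\rho_{i-1}$. Then the prefix $w$ of length $N$ satisfies
$$Q(w)=\prod_{j=0}^{N-1}\rho_j^{\#(B\cap(j,N])}\le\prod_{j=0}^{N-1}\rho_j^{\theta(N-j)}=P(w)^\theta .$$

**Step 2. Summing over good words.**

In a word $w$ of length $N$, replace each digit that is not at a break by the symbol $*$. The resulting string in $(\mathbb N\cup\{*\})^N$ determines $w$, because $a_i=2a_{i-1}-a_{i-2}$ at each $*$. Give the symbol $*$ weight $1$ and the symbol $a\in\mathbb N$ weight $a^{-1-\varepsilon}$. The product of the weights along the string is $Q(w)^{-1-\varepsilon}$. Therefore
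$$\sum_{w\text{ of length }N}Q(w)^{-1-\varepsilon}\le Z^N,\qquad\text{where } Z=1+\sum_{a\ge1}a^{-1-\varepsilon}<\infty .$$

Define $s$ by $2s=\varepsilon+(1+\varepsilon)\theta$, and let $I(w)$ be the set of irrationals whose digits begin with $w$. If $w$ is good and has length $N$, part (i) of the Lemma gives
$$|I(w)|^s\le P(w)^{-\varepsilon}P(w)^{-(1+\varepsilon)\theta}\le (N!)^{-\varepsilon}Q(w)^{-1-\varepsilon}.$$
Hence
$$\sum_{w\text{ good}}|I(w)|^s\le\sum_{N\ge1}\frac{Z^N}{(N!)^{\varepsilon}}<\infty. \tag{1}$$

By Step 1, for every $M$ the sets $I(w)$ with $w$ good and of length at least $M$ cover $\{x\in J:\underline d(B(x))\le\delta\}$. By (1), the sum of the $s$-th powers of their diameters tends to $0$ as $M\to\infty$. So this set has dimension at most $s$. Finally, $s\to\delta/2$ as $\varepsilon\to0$. ∎

## 4. Proof of Proposition B

We may assume $\underline d(S)>0$. Fix $0<\theta<\underline d(S)$ and $t\in\mathbb N$. Choose $g_1,g_2,\dots$ independently, with $g_n$ uniform on $\{1,\dots,n^t\}$ for $n\in S$, and $g_n=1$ for $n\notin S$. Set
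$$a_n=g_1+\dots+g_n,\qquad x=[a_1,a_2,\dots].$$
Let $\mu$ be the law of $x$, and let $C$ be the set of all its possible values. Then $C\subset K(S)$. By part (i) of the Lemma, $C$ is a continuous image of a product of finite sets, so it is compact.

*Separation.* On $C$ we have $a_i\le i^{t+1}$. Put
$$r_n=8^{-n}(n!)^{-2(t+1)},$$
which decreases to $0$. By part (ii) of the Lemma, two points of $C$ whose digits first differ at a position $k\le n$ are at distance at least $r_k\ge r_n$. So if $|U|<r_n$, all points of $C\cap U$ have the same first $n$ digits.

*Mass.* The first $n$ digits determine $g_1,\dots,g_n$. For large $n$, the set $S\cap[1,n]$ has at least $\lceil\theta n\rceil$ elements, so their product is at least $\lceil\theta n\rceil!$. Thus, for large $n$, every interval $U$ with $|U|<r_n$ satisfies
$$\mu(U)\le\prod_{i\in S\cap[1,n]}i^{-t}\le\big(\lceil\theta n\rceil!\big)^{-t}=:p_n .$$

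Since $\log n!\sim n\log n$, we have
$$\log(1/p_n)\sim t\theta\, n\log n,\qquad \log(1/r_{n+1})\sim2(t+1)\,n\log n .$$
So if $0<s<t\theta/(2t+2)$, then $p_n\le r_{n+1}^s$ for all large $n$. Given a sufficiently short interval $U$, choose $n$ with $r_{n+1}\le|U|<r_n$. Then $\mu(U)\le p_n\le|U|^s$.

The mass distribution principle now gives $\dim K(S)\ge t\theta/(2t+2)$. Let $t\to\infty$ and $\theta\to\underline d(S)$. ∎

## 5. Proof of the Theorem

Let $m_1\le e_1\le m_2\le e_2\le\cdots$ be positive integers tending to infinity, and let $S=\mathbb N\setminus\bigcup_k(m_k,e_k]$. The ratio $\#(S\cap[1,N])/N$ is nondecreasing for $e_{k-1}\le N\le m_k$ and nonincreasing for $m_k\le N\le e_k$. Its lower limit can therefore be computed along $N=e_k$, which gives
$$\underline d(S)=1-\limsup_{k\to\infty}\frac1{e_k}\sum_{j\le k}(e_j-m_j). \tag{2}$$
Moreover, for every $x\in K(S)$ and every $k$, the digits $a_{m_k},\dots,a_{e_k}$ form an AP.

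**Part (a), lower bound.** Choose $m_k$ inductively so that $\nu_{m_k}/m_k\to\alpha$ and $m_{k+1}>k\,e_k$, where $e_k=m_k+\nu_{m_k}-1$. Then $K(S)\subset F(\nu)$. The terms with $j<k$ in (2) sum to at most $e_{k-1}=o(e_k)$. Hence
$$\underline d(S)=\lim_{k\to\infty}\frac{m_k}{e_k}=\frac1{1+\alpha},$$
and Proposition B gives the lower bound.

**Part (a), upper bound.** If $a_n,\dots,a_{n+\nu_n-1}$ is an AP, then at most $n+1$ of the first $n+\nu_n-1$ positions are breaks. So every $x\in F(\nu)$ satisfies
$$\underline d(B(x))\le\limsup_{n\to\infty}\frac{n+1}{n+\nu_n-1}=\frac1{1+\alpha},$$
and Proposition A gives the upper bound.

**Part (b), lower bound.** Take $m_k=\sigma_k$ and $e_k=\sigma_k+k-1$. Then $K(S)\subset G(\sigma)$. The hypothesis gives $\sigma_k\ge k(k-1)/2$, so $e_k\sim\sigma_k$. By (2),
$$\underline d(S)=1-\limsup_{k\to\infty}\frac{k(k-1)}{2\sigma_k}=1-\frac1\beta ,$$
and Proposition B gives the lower bound.

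**Part (b), upper bound.** Keep the same $S$. If $x\in G(\sigma)$, then all but finitely many of its breaks lie in $S\cup\{\sigma_k+1:k\ge1\}$. The set $\{\sigma_k+1:k\ge1\}$ has density zero, because $\sigma_k\ge k(k-1)/2$. Hence $\underline d(B(x))\le\underline d(S)=1-1/\beta$, and Proposition A gives the upper bound. ∎

## 6. Two remarks

**1.** Taking $\delta=1$ in Proposition A and $S=\mathbb N$ in Proposition B recovers Ramharter's theorem $\dim J=1/2$.

**2.** The Theorem remains true if $J$ is replaced by the set of $x$ with $a_1\le a_2\le\cdots$, with constant sequences counted as APs. The sets only become larger, so it suffices to extend Proposition A. Its proof used strict monotonicity only through $P(w)\ge N!$.

There are only countably many bounded nondecreasing digit sequences, and we may discard them. For every other nondecreasing sequence $a_n\to\infty$, so all sufficiently long prefixes satisfy $P(w)^\varepsilon\ge(2Z)^N$. Add this inequality to the definition of a good word. Then (1) holds with $\sum_N2^{-N}$ on the right, and the rest of the proof is unchanged.

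## References

[1] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 3rd ed., Wiley, Chichester, 2014.

[2] L. Fang, J. Ma, K. Song and M. Wu, *Dimensions of certain sets of continued fractions with non-decreasing partial quotients*, arXiv:2201.12974.

[3] I. J. Good, *The fractional dimensional theory of continued fractions*, Proc. Cambridge Philos. Soc. **37** (1941), 199–228.

[4] T. Jordan and M. Rams, *Increasing digit subsystems of infinite iterated function systems*, Proc. Amer. Math. Soc. **140** (2012), 1267–1279.

[5] Y. Nakajima, H. Takahasi and B. Wang, *Hausdorff dimension of sets of numbers whose continued fractions contain arbitrarily long arithmetic progressions*, arXiv:2601.12737 (2026).

[6] V. A. Pliss, *On a conjecture of Smale*, Differentsial'nye Uravneniya **8** (1972), 268–282.

[7] G. Ramharter, *Eine Bemerkung über gewisse Nullmengen von Kettenbrüchen*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. **28** (1985), 11–15.

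[8] X. Tong and B. Wang, *How many points contain arithmetic progressions in their continued fraction expansion?*, Acta Arith. **139** (2009), 369–376.
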